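\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[total={6.4in,8.6in}]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\sn}[2]{\|#1\|_{(#2)}}

\title{\bf Off-policy Evaluation without Function Approximation:\\ Well-posedness and Minimax Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
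\maketitle

\begin{abstract}
We study off-policy evaluation in an infinite-horizon Markov decision process when nothing is assumed about the $Q$-function. Suppose that the behavior policy is known and that the transition density is bounded, the condition under which Chen and Qi (2022) proved that the Bellman equation is well-posed. We show that the value of a target policy can be estimated from $n$ observations at the rate $n^{-1/2+o(1)}$, for every discount factor $\gamma$ and on every state space. No smoothness, realizability or completeness is needed, and the states need not be observed. We also identify the subpolynomial factor. If $\omega$ is the second moment of the one-step policy ratio and $\gamma^2\omega>1$, the minimax risk is
\[
n^{-1/2}\,(\gamma\sqrt\omega)^{(1+o(1))\log n/\log\log n}.
\]
The same formula with $\gamma=1$ holds for the long-run average reward. The estimator extrapolates about $\log n/\log\log n$ importance-weighted rewards by a regularized Pad\'e approximant, and its analysis rests on the Fredholm determinant of the transition operator. The same construction reduces $Q$-function estimation to least squares over an arbitrary, possibly misspecified class, with leading constant one on the approximation error. It also gives nearly parametric rates for agnostic policy learning.
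\end{abstract}

\section{Introduction}

Off-policy evaluation (OPE) asks how well a target policy would perform, given only trajectories collected under a different behavior policy. It is a basic step in batch reinforcement learning (RL), and it is the main tool for assessing a new policy when experiments are costly, as in mobile health or recommendation.

For long horizons there are two standard approaches. Importance sampling \citep{precup} needs no model, but its variance grows exponentially with the number of reweighted steps. If $\omega$ bounds the second moment of the one-step policy ratio and $\gamma^2\omega>1$, optimal truncation gives the rate $n^{-\log(1/\gamma)/\log\omega}$. For $\gamma=0.99$ and $\omega=2$ this is about $n^{-0.015}$. The other approach avoids this curse of horizon by modeling the $Q$-function or a ratio of visitation densities. The model then has to be right, and a nonparametric model brings in the dimension of the state. \citet{chenqi} gave a foundation for the second approach. They proved that, with a bounded transition density and adequate coverage, the Bellman equation is well-posed for every $\gamma<1$, and that a smooth $Q$-function can be estimated at the regression rates of \citet{stone}.

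We show that a bounded transition density implies much more. When the behavior policy is known, \emph{it breaks the curse of horizon with no model at all}. Our main result is that, for $\gamma^2\omega>1$, the minimax risk for the policy value $v^\pi$ is
\begin{equation}\label{eq:main}
\inf_{\wh v}\ \sup\ \EE|\wh v-v^\pi| \;=\; n^{-1/2}\,(\gamma\sqrt\omega)^{(1+o(1))\log n/\log\log n}.
\end{equation}
The supremum runs over processes whose reward and transition functions are bounded but otherwise only measurable. The polynomial exponent is $1/2$ whatever the discount factor, the overlap and the dimension. The remaining factor is unbounded, so root-$n$ estimation is impossible. In effect, one pays the variance of importance sampling over only $\log n/\log\log n$ steps. Trajectories of that length are also necessary.

The reason is that the Bellman equation is a Fredholm integral equation of the second kind. The generating function of the expected rewards is therefore a ratio of two entire functions, and its first $k$ coefficients determine the value up to an error $k^{-k/2}e^{O(k)}$. Plain truncation leaves an error $\gamma^k$. The denominator is unknown, and we do not try to identify it. We prove that any denominator found by a small linear program works, and that the resulting extrapolation is stable under noise.

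The method is not limited to the value. It produces pseudo-outcomes on which ordinary least squares estimates the $Q$-function over any class, at the regression rate of that class up to a subpolynomial factor. The class need not contain the $Q$-function. The method also evaluates all policies in a class simultaneously, and so finds a nearly best one.

Our results have two costs. They use the logged action probabilities, or accurate estimates of them. Also, the constants grow like $(1-\gamma)^{-2C}$, where $C$ is the density bound. We show that an exponent proportional to $C$ cannot be avoided.

\subsection{Closely Related Work}

Fast rates for infinite-horizon OPE have been obtained by modeling the $Q$-function \citep{shi,uehara,chenqi}, the visitation ratio \citep{liu}, or both \citep{kallus}. Bellman completeness can be dropped in several settings \citep{xiejiang,vdl,qmmr}, but these results still need an unknown function to lie in or near a given class. Our density condition is the pushforward condition of \citet{munos} and \citet{xiejiang}, except that the dominating measure need not be the data distribution.

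Two papers are closest to ours. \citet{huwager} study the long-run average reward with a known behavior policy and hidden states. Under mixing time $t_0$ and a policy ratio bounded by $W$, they show that the minimax rate is $n^{-1/(2+t_0\log W)}$. We show that a bounded transition density for the full state, including its hidden part, raises the exponent to $1/2$ for all $t_0$ and $W$.

\citet{sekhari} introduced the idea of extrapolating importance-weighted rewards from short horizons. They assume a transition matrix of rank $m$, so that expected rewards obey a recursion of order $m$ by the Cayley--Hamilton theorem. They obtain root-$n$ rates with constants exponential in $m$. We build on that idea and remove the rank assumption. This cannot be done by low-rank approximation, because the error of a rank-$m$ approximation to a bounded kernel may decay only polynomially in $m$. Our lower bound shows that the rate itself changes.

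Time homogeneity matters. In layered finite-horizon problems, trajectory data do not remove the worst-case hardness of OPE \citep{jia}. Agnostic policy learning is intractable there even with well-covering resets \citep{kls}. Under pushforward concentrability and a realizable policy class, its complexity is $\exp(\Theta(\sqrt H))$ in the horizon $H$ \citep{li}.

The determinant bounds we use are classical \citep{fredholm,carleman,simon}. Numerical analysts have long used compactness to explain the superlinear convergence of Krylov methods \citep{winther,moret}, and Pad\'e approximants to accelerate Neumann series \citep{baker}. Regularized and least-squares versions appear in \citet{gonnet} and \citet{bonizzoni}. In our lower bound, the step that hides a latent state behind random labels follows \citet{sekhari} and \citet{foster}.

Section \ref{sec:prelim} sets up the problem. Section \ref{sec:wellposed} proves that extrapolation from short horizons is well-posed. Section \ref{sec:lower} gives the minimax lower bounds, and Section \ref{sec:est} gives the estimators and their rates. Section \ref{sec:concl} concludes. The remaining proofs are in the appendix.

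\section{Preliminaries and Notation}\label{sec:prelim}

The state and action spaces $\calS$ and $\calA$ are standard Borel spaces. A trajectory is $\{(S_t,A_t,R_t)\}_{t\ge0}$, the initial state has law $F$, and $X_t=(S_t,A_t)$.

\begin{assumption}\label{a:mdp}
Given the past, $(R_t,S_{t+1})$ is drawn from a fixed kernel that depends only on $X_t$, and $|R_t|\le1$.
\end{assumption}

Write $q(\cdot\mid s,a)$ for the law of the next state and $r(s,a)$ for the mean reward. For a stationary target policy $\pi$, let $\calP f(x)=\EE^\pi[f(X_1)\mid X_0=x]$. For $0<\gamma<1$, put $H=1/(1-\gamma)$ and
\[
Q^\pi=\sum_{t\ge0}\gamma^t\calP^tr,\qquad v^\pi=\sum_{t\ge0}\gamma^t\,\EE^\pi R_t,\qquad \eta^\pi=\lim_{t\to\infty}\EE^\pi R_t ,
\]
the last when the limit exists. These are the $Q$-function, the value from $F$, and the long-run average reward.

\begin{assumption}\label{a:data}
The data $\{(S_{i,t},A_{i,t},R_{i,t},S_{i,t+1})\}_{1\le i\le N,\,0\le t<T}$ are $N$ independent trajectories started from $F$ under a stationary policy $\pi^b$. The ratio $\rho(s,a)=\frac{d\pi(\cdot\mid s)}{d\pi^b(\cdot\mid s)}(a)$ exists and is known, and $\int\rho(s,a)^2\,\pi^b(da\mid s)\le\omega$ for all $s$.
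\end{assumption}

\begin{assumption}\label{a:dens}
There are a probability measure $\nu$ on $\calS$ and a constant $C$ such that $q(\cdot\mid s,a)\le C\nu(\cdot)$ for all $(s,a)$.
\end{assumption}

Neither $\nu$ nor $C$ has to be known, and we require no lower bound on any visitation density. Our value estimator reads only the rewards and the ratios $\rho(X_{i,t})$. The state may therefore have a hidden component, provided the two policies do not depend on it. Assumption \ref{a:dens} holds for any bounded transition density on a set of finite volume. It also holds with $C=m$ if there are $m$ hidden states with arbitrary emission distributions.

The next assumption is optional. It lets us count all $NT$ transitions as the sample size. Let $P_b$ be the state transition kernel under $\pi^b$.

\begin{assumption}\label{a:mix}
$F$ is stationary for $P_b$, and $\beta_j=\int\TV\{P_b^j(s,\cdot),F\}\,F(ds)$ satisfies $\sum_{j\ge0}\sqrt{\beta_j}\le\bar\beta<\infty$.
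\end{assumption}

Assumptions 1--5 of \citet{chenqi} imply all of the above, up to the scale of the rewards, except that $\rho$ is known. In their notation one may take $C=p_{\max}\operatorname{vol}(\calS\times\calA)$ and $\omega=p_{\max}/p_{\min}$. We use neither their smoothness condition nor their Assumption 6 on sieve approximation.

\textit{Notation}: We write $L_n=\log n/\log\log n$ and $a\vee b=\max(a,b)$. Total variation distance takes values in $[0,1]$. For a formal power series $\Phi(z)=\sum_j\Phi_jz^j$ with coefficients in a normed space, let
\[
[\Phi]_k(z)=\sum_{j\le k}\Phi_jz^j,\qquad \sn{\Phi}{\theta}=\sum_j\|\Phi_j\|\,\theta^j .
\]
This norm is nondecreasing in $\theta$, and $\sn{D\Phi}{\theta}\le\sn{D}{\theta}\sn{\Phi}{\theta}$ for every scalar series $D$. Coefficients that are functions carry the sup-norm.

\section{A Fredholm Equation: Well-posedness from Short Horizons}\label{sec:wellposed}

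Importance sampling estimates $\EE^\pi R_t$ well only for small $t$. In this section we show that the small values of $t$ determine the whole discounted sum, and do so stably.

\subsection{The resolvent as a ratio of entire functions}

Under Assumption \ref{a:dens}, $\calP(x,\cdot)\le C\mu$ with $\mu(ds,da)=\nu(ds)\pi(da\mid s)$. The following theorem therefore applies to $\calP$.

\begin{theorem}\label{t:fred}
Let $P$ be a Markov kernel on a standard Borel space with $P(x,\cdot)\le C\mu$ for all $x$, where $\mu$ is a probability measure. There is a real power series $D$ with the following properties. For every $f$ with $\|f\|_\infty\le1$, the series $B_f(z)=D(z)\sum_{t\ge0}z^tP^tf$ satisfies
\[
\sn{D}{\theta}\le e^{4C\theta^2},\qquad \sn{B_f}{\theta}\le e^{4C\theta^2}\qquad\text{for all }\theta\ge1 .
\]
Moreover, $D(\gamma)\ge(1-\gamma)^C$ for all $0\le\gamma<1$.
\end{theorem}

\begin{proof}
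Let $p(x,y)\in[0,C]$ be a jointly measurable density of $P(x,\cdot)$ with respect to $\mu$, and let $p_t$ be the $t$-step density. For every $x$ we have $\int p(x,y)^2\mu(dy)\le C$. Hence $P$ is a Hilbert--Schmidt operator on $L^2(\mu)$ with $\|P\|_{\rm HS}^2\le C$, and
\begin{equation}\label{eq:smooth}
\|Pg\|_\infty\le\sqrt C\,\|g\|_{L^2(\mu)} .
\end{equation}
Since $\int p_{t-1}(y,x)\mu(dx)=1$, for $t\ge2$ we have
\begin{equation}\label{eq:trace}
\tau_t:=\tr P^t=\iint p(x,y)\,p_{t-1}(y,x)\,\mu(dx)\mu(dy)\in[0,C].
\end{equation}
Define the regularized Fredholm determinant
\begin{equation}\label{eq:det}
D(z)=\exp\Big(-\sum_{t\ge2}\tau_tz^t/t\Big).
\end{equation}
By \eqref{eq:trace}, $D(\gamma)\ge\exp(-C\sum_{t\ge1}\gamma^t/t)=(1-\gamma)^C$.

Let $\Gamma(z)=D(z)\sum_tz^tP^t$, whose coefficients are operators on $L^2(\mu)$. Carleman's inequality (Lemma \ref{l:carleman}, with $s=2\theta$) gives
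\[
\sn{D}{\theta}\le2e^{2C\theta^2},\qquad \sn{\Gamma}{\theta}\le2\sqrt e\,e^{2C\theta^2}.
\]
Now $B_f(z)=D(z)f+zP\,\Gamma(z)f$ at every point. By \eqref{eq:smooth},
\[
\sn{B_f}{\theta}\le\big(2+2\sqrt{eC}\,\theta\big)e^{2C\theta^2}.
\]
Finally, $\sqrt C\theta\ge1$, and $2+2\sqrt e\,x\le e^{2x^2}$ for $x\ge1$.
\end{proof}

To see what this means, take $f=r$, so that $Q^\pi=B_r(\gamma)/D(\gamma)$. Truncate $B_r$ at degree $k\ge8C$ and take $\theta^2=k/(8C)$. This gives
\begin{equation}\label{eq:super}
\Big\|Q^\pi-\sum_{t\le k}c_t\calP^tr\Big\|_\infty\le H^C\Big(\frac{8eC}{k}\Big)^{k/2},\qquad c_t=\gamma^t\,\frac{[D]_{k-t}(\gamma)}{D(\gamma)} .
\end{equation}
So the infinite-horizon $Q$-function is a reweighted $k$-step $Q$-function, up to a superexponentially small error. The weights depend on the unknown dynamics.

\subsection{Well-posedness of extrapolation}

We next show that suitable weights can be found from noisy coefficients. Let $\mathbb B$ be a finite-dimensional real vector space with a seminorm $\|\cdot\|$. (Passing to the quotient, we may treat it as a norm.) Given $\wh m_0,\dots,\wh m_k\in\mathbb B$, put $\wh G(z)=\sum_{t\le k}\wh m_tz^t$. For a radius $\theta\ge1$, define
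\begin{equation}\label{eq:pade}
\begin{gathered}
\wh D\in\arg\min\Big\{\sn{D'}{\theta}+\sn{[D'\wh G]_k}{\theta}:\ D'\text{ a real polynomial},\ \deg D'\le k,\ D'(\gamma)=1\Big\},\\
\wh B=[\wh D\wh G]_k,\qquad \wh v=\wh B(\gamma).
\end{gathered}
\end{equation}
The objective is convex and coercive, and we take the minimizer of least Euclidean norm. When $\mathbb B=\mathbb R$, this is a linear program of size $O(k)$. The rational function $\wh B/\wh D$ is a Pad\'e-type approximant of $\wh G$. The output has the form $\wh v=\sum_{t\le k}\wh c_t\wh m_t$ with $\wh c_t=\gamma^t[\wh D]_{k-t}(\gamma)$, as in \eqref{eq:super}.

\begin{theorem}\label{t:stab}
Let $0<\gamma\le1\le\theta$, and let $G(z)=\sum_tm_tz^t$ have coefficients in $\mathbb B$ with $\|m_0\|\le1$. Suppose that a real series $D$ and the product $B=DG$ satisfy
\[
\sn{D}{\theta}\le\Lambda,\qquad\sn{B}{\theta}\le\Lambda,\qquad D(\gamma)\ge\delta>0 .
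\]
Put $v=B(\gamma)/D(\gamma)$ and $\Xi(z)=\sum_{t\le k}(\wh m_t-m_t)z^t$. Then
\begin{equation}\label{eq:stab}
\|\wh v-v\|\le\Big(\frac\Lambda\delta\Big)^2\big(3+\sn{\Xi}{\theta}\big)\Big(\sn{\Xi}{\gamma}+(\gamma/\theta)^{k+1}\Big).
\end{equation}
\end{theorem}

\begin{proof}
We first bound the optimal value $J=\sn{\wh D}{\theta}+\sn{\wh B}{\theta}$. Let $c=\sum_{j>k}D_j\gamma^{j-k}$ and
\[
D^*(z)=\frac{[D]_k(z)+cz^k}{D(\gamma)} .
\]
Then $D^*(\gamma)=1$, so $D^*$ is feasible. Since $|c|\theta^k\le\sum_{j>k}|D_j|\theta^j$, we have $\sn{D^*}{\theta}\le\Lambda/\delta$. Also
\[
[D^*\wh G]_k=\frac{[B]_k+cz^km_0}{D(\gamma)}+[D^*\Xi]_k ,
\]
and this has norm at most $(\Lambda/\delta)(2+\sn{\Xi}{\theta})$. Therefore
\begin{equation}\label{eq:J}
J\le(\Lambda/\delta)\big(3+\sn{\Xi}{\theta}\big).
\end{equation}

We now compare the two fractions through $\Phi=D\wh B-\wh DB$. Because $\wh D(\gamma)=1$,
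\[
\Phi(\gamma)=D(\gamma)(\wh v-v).
\]
Modulo $z^{k+1}$ we have $\wh B\equiv\wh D\wh G$, and hence $[\Phi]_k=[D\wh D\,\Xi]_k$. The low-order part of $\Phi$ thus satisfies
\[
\|[\Phi]_k(\gamma)\|\le\sn{D}{\gamma}\sn{\wh D}{\gamma}\sn{\Xi}{\gamma}\le\Lambda J\,\sn{\Xi}{\gamma}.
\]
For the rest, $\sn{\Phi}{\theta}\le\Lambda J$ gives
\[
\sum_{j>k}\|\Phi_j\|\gamma^j\le(\gamma/\theta)^{k+1}\Lambda J .
\]
Add the two bounds, divide by $D(\gamma)\ge\delta$, and use \eqref{eq:J}.
\end{proof}

The proof never shows that $\wh D$ is close to $D$. This matters because $G$ does not identify $D$.

In our applications the error in $\wh m_t$ has size $\sigma w^t$, for a noise level $\sigma\le e^{-2}$ and a growth factor $w\ge1$. We always choose
\begin{equation}\label{eq:tune}
\ell=\log(1/\sigma),\qquad\theta=\frac{\sqrt\ell}{\log\ell},\qquad k=\Big\lfloor\frac{\ell}{\log(w\theta)}\Big\rfloor .
\end{equation}
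This choice does not involve $C$. We have $\theta\ge e/2$. As $\sigma\to0$ with $w$ fixed, $k\sim2\ell/\log\ell$ and $\theta^2=o(k)$.

\begin{corollary}\label{c:noise}
Let Assumptions \ref{a:mdp} and \ref{a:dens} hold. Let $L$ be a linear map from bounded measurable functions to $\mathbb B$ with $\|Lf\|\le\|f\|_\infty$, and put $m_t=L\calP^tr$. Suppose that, for some $\kappa\ge1$,
\[
\EE\|\wh m_t-m_t\|^2\le\kappa^2\sigma^2w^{2t},\qquad 0\le t\le k .
\]
Then the estimator \eqref{eq:pade} with the choice \eqref{eq:tune} satisfies
\begin{equation}\label{eq:noise}
\EE\|\wh v-LQ^\pi\|\le\kappa^2(k+4)^2e^{8C\theta^2}H^{2C}\,\sigma\,(1\vee\gamma w)^{k+1}.
\end{equation}
For each $\epsilon>0$, the right side is at most $K\kappa^2H^{2C}\sigma^{1-\epsilon}$, where $K$ depends only on $(C,w,\epsilon)$. The same bounds hold for $\|\wh v-LQ^\pi\|$ itself on the event that $\|\wh m_t-m_t\|\le\kappa\sigma w^t$ for all $t\le k$.
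\end{corollary}

\begin{proof}
By Theorem \ref{t:fred}, Theorem \ref{t:stab} applies with $\Lambda=e^{4C\theta^2}$, $\delta=H^{-C}$ and $v=LQ^\pi$. By \eqref{eq:tune}, $\sigma(w\theta)^k\le1<\sigma(w\theta)^{k+1}$. The first inequality and Minkowski's inequality show that $3+\sn{\Xi}{\theta}$ has $L^2$-norm at most $\kappa(k+4)$. The second gives $(\gamma/\theta)^{k+1}\le\sigma(\gamma w)^{k+1}$. So the last factor in \eqref{eq:stab} has $L^2$-norm at most $\kappa(k+2)\sigma(1\vee\gamma w)^{k+1}$. The Cauchy--Schwarz inequality gives \eqref{eq:noise}. The second claim holds because $(k+4)^2e^{8C\theta^2}w^{k+1}=e^{o(\ell)}$. The last claim follows from the same computation without expectations.
\end{proof}

\section{Minimax Lower Bounds}\label{sec:lower}

The lower bounds hold in a very regular, fully observed model. Let $\calS=[0,1]^{d-1}$ with $d\ge2$, and let $\calA=[0,1]$. Fix any two distinct policies $\pi$ and $\pi^b$ that do not depend on the state and have $\rho\le W<\infty$. Put $\omega=\int\rho^2\,d\pi^b$, so that $\omega>1$.

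For $C>1$, let $\calM(C)$ be the class of processes satisfying Assumption \ref{a:mdp} and the following conditions:
\begin{itemize}
\item $R_t$ is a function of $(S_t,A_t,S_{t+1})$;
\item the Lebesgue transition density lies in $[1/C,C]$;
\item $F$ is uniform and is stationary under $\pi^b$.
\end{itemize}
By Doeblin's argument, under either policy the chain is within $(1-1/C)^t$ of its stationary law after $t$ steps. So Assumptions \ref{a:dens} and \ref{a:mix} hold uniformly over $\calM(C)$. If $\pi^b$ is uniform, Assumptions 1--5 of \citet{chenqi} hold as well. Define
\[
\mathfrak R_\gamma(N,T)=\inf_{\wh v}\sup_{\calM(C)}\EE|\wh v-v^\pi|\quad(\gamma<1),\qquad
\mathfrak R_1(N,T)=\inf_{\wh\eta}\sup_{\calM(C)}\EE|\wh\eta-\eta^\pi| .
\]
The estimators may use all the data, including the states.

\begin{theorem}\label{t:lower}
Fix $C>1$ and $0<\gamma\le1$.
\begin{enumerate}
\item[(1)] If $\gamma^2\omega>1$, then as $n=NT\to\infty$,
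\[
\mathfrak R_\gamma(N,T)\ge n^{-1/2}(\gamma\sqrt\omega)^{(1-o(1))L_n}.
\]
\item[(2)] For every $T$ we have $\inf_N\mathfrak R_\gamma(N,T)>0$. As $T\to\infty$,
\[
\inf_N\mathfrak R_\gamma(N,T)\ge T^{-(1/2+o(1))T}.
\]
\end{enumerate}
\end{theorem}

Part (1) rules out root-$n$ estimation, although the policies are known and both the $Q$-function and the visitation ratio are uniformly bounded. In a one-step problem, by contrast, known propensities give a root-$n$ estimator with no smoothness \citep{robins}. Part (2) shows that no estimator based on single transitions is uniformly consistent. It also shows that the rate $n^{-1/2+o(1)}$ requires $T\ge(1-o(1))L_n$.

The construction passes a signal through $k$ orthogonal functions of a latent state, one per step. Random signs let each step retain a fraction of order $(k\log k)^{-1/2}$ of the signal while the density stays bounded. This is what matches the decay in \eqref{eq:super}.

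The next result concerns the factor $H^{2C}$. It uses a slow combination lock, as in \citet{sekhari}.

\begin{proposition}\label{p:horizon}
Let $m\ge1$ be an integer and $\gamma\ge1/2$. There are two processes satisfying Assumptions \ref{a:mdp}--\ref{a:dens} with $C=m+1$ and $\omega=2$ such that, if $NT\le H^m/2$, every estimator has $\EE|\wh v-v^\pi|\ge3^{-m}H/2$ on one of them.
\end{proposition}

\section{Pad\'e Estimation of the Value and the $Q$-function}\label{sec:est}

\subsection{Convergence rates for the value}

For $t\le k$, define
\begin{equation}\label{eq:is}
\wh m_t=\frac1{NT'}\sum_{i=1}^N\sum_{u=0}^{T'-1}R_{i,u+t}\prod_{j=u}^{u+t}\rho(X_{i,j}).
\end{equation}
In general we take $T'=1$ and $n=N$. Under Assumption \ref{a:mix} we take $T'=T-k$ and $n=NT$, which allows a single long trajectory. Let $\wh v$ be given by \eqref{eq:pade} and \eqref{eq:tune}, with $\sigma=n^{-1/2}$ and $w=\sqrt\omega$. Then $k\sim L_n$. To obtain $\wh\eta$, apply the same rule with $\gamma=1$ to the differences $\wh m_t-\wh m_{t-1}$, where $\wh m_{-1}=0$.

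\begin{theorem}\label{t:value}
Let Assumptions \ref{a:mdp}--\ref{a:dens} hold, together with Assumption \ref{a:mix} if $n=NT$. Suppose that $n\ge e^4$ and $T>2k$.
\begin{enumerate}
\item[(1)] For every $\epsilon>0$,
\begin{equation}\label{eq:poly}
\EE|\wh v-v^\pi|\le KH^{2C}n^{-1/2+\epsilon},
\end{equation}
where $K$ depends only on $(C,\omega,\epsilon)$, and on $\bar\beta$ if $n=NT$. More precisely, as $n\to\infty$,
\begin{equation}\label{eq:sharp}
\EE|\wh v-v^\pi|\le H^{2C}\,n^{-1/2}(1\vee\gamma\sqrt\omega)^{L_n}e^{o(L_n)},
\end{equation}
where the $o(L_n)$ term depends only on $n$, $C$, $\omega$ and $\bar\beta$.
\item[(2)] Suppose also that $\sup_x\TV\{\calP^t(x,\cdot),d^\pi\}\le e^{-t/t_0}$ for all $t\ge1$, for some probability measure $d^\pi$. Then \eqref{eq:poly} and \eqref{eq:sharp} hold for $\EE|\wh\eta-\eta^\pi|$, with $\gamma$ replaced by $1$ and $H$ by $1+t_0$.
\end{enumerate}
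\end{theorem}

For fixed $C$ and $\omega$, the sample complexity is thus polynomial in the horizon and nearly quadratic in the inverse accuracy. Together with Theorem \ref{t:lower}, this gives the result announced in \eqref{eq:main}.

\begin{corollary}\label{c:minimax}
In the setting of Section \ref{sec:lower}, fix $C>1$ and $0<\gamma\le1$ with $\gamma^2\omega>1$. If $n=NT\to\infty$ and $T\ge3L_n$, then
\[
\mathfrak R_\gamma(N,T)=n^{-1/2}(\gamma\sqrt\omega)^{(1+o(1))L_n},
\]
and the estimators above attain this rate. For $\gamma<1$, the risk with unlimited trajectories of length $T$ is
\[
\lim_{N\to\infty}\mathfrak R_\gamma(N,T)=T^{-(1/2+o(1))T}\qquad(T\to\infty).
\]
\end{corollary}

\begin{proof}
The first claim follows from Theorems \ref{t:lower}(1) and \ref{t:value}. In the second, the limit exists because the risk is nonincreasing in $N$, and the lower bound is Theorem \ref{t:lower}(2). For the upper bound, use \eqref{eq:pade} with $T'=1$, $k=T-1$ and $\theta=\sqrt T$. As $N\to\infty$, the coefficients of $\Xi$ tend to zero in $L^2$, uniformly over $\calM(C)$. So \eqref{eq:stab} bounds the limit by $3H^{2C}e^{8CT}T^{-T/2}$.
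\end{proof}

When $\gamma^2\omega<1$, truncated importance sampling already attains $n^{-1/2}$ on trajectories of logarithmic length. Dropping that restriction on the discount factor therefore costs a subpolynomial factor, and the cost is unavoidable.

\begin{remark}\label{r:ext}
(1) The ratio may be estimated. Suppose that $\wh\rho$ is built from independent data and that $|\wh\rho-\rho|\le\zeta\rho$ for a small known $\zeta$. With $T'=1$, the bias of $\wh m_t$ is at most $(1+\zeta)^{t+1}-1\le2^{t+1}\zeta$, and its standard deviation is at most $(2\sqrt\omega)^{t+1}N^{-1/2}$. Corollary \ref{c:noise} with $w=\kappa=2\sqrt\omega$ then gives the rate $(\zeta+N^{-1/2})^{1-\epsilon}$.

(2) The one-step dynamics may be singular, as they are when the state contains lagged variables. It suffices that $\calP^m(x,\cdot)\le C\mu$ for some known $m$. Indeed, $Q^\pi=m\sum_t\gamma^{mt}(\calP^m)^tf$ with $f=m^{-1}\sum_{j<m}\gamma^j\calP^jr$ and $\|f\|_\infty\le1$. Applying the same argument to $\calP^m$, $\gamma^m$ and $f$, with $w=\omega^{m/2}$, again gives $n^{-1/2+o(1)}$ on trajectories of length at least $2m(k+1)$.
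\end{remark}

\subsection{Convergence rates for the $Q$-function}

We now estimate $Q^\pi$ over an arbitrary class $\calF$ of functions of $(s,a)$. We condition on the design points $X_{1,0},\dots,X_{N,0}$ and identify functions with their vectors of values there. Write $\langle f,g\rangle_N=N^{-1}\sum_if(X_{i,0})g(X_{i,0})$, and let $\|\cdot\|_N$ be the corresponding norm. Assume that $\calF$ is closed in $\mathbb R^N$.

Let $\varepsilon$ be a vector of independent uniform signs. Choose $\sigma\le e^{-2}$, depending on the design, such that
\begin{equation}\label{eq:crit}
\EE_\varepsilon\|\varepsilon\|_\calF^2\le\sigma^2,\qquad\text{where}\quad\|y\|_\calF=\sup_{f,f'\in\calF}\frac{|\langle f-f',y\rangle_N|}{\|f-f'\|_N\vee\sigma}.
\end{equation}
This is a form of the critical radius that governs least squares in ordinary regression \citep[Chapter 13]{wainwright}. One may take $\sigma=\sqrt{J/N}$ for a linear space of dimension $J$, and $\sigma\asymp\sqrt{\log|\calF|/N}$ for a finite class.

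Suppose that $\rho\le W$. Define vectors $Y_t\in\mathbb R^N$ by
\[
Y_{t,i}=R_{i,t}\prod_{j=1}^t\rho(X_{i,j}).
\]
Apply \eqref{eq:pade} and \eqref{eq:tune} with $\wh m_t=Y_t$, the seminorm $\|\cdot\|_\calF$ and $w=W$. The output is a vector of pseudo-outcomes $\wh Y=\sum_{t\le k}\wh c_tY_t$. Our estimator is the least squares fit
\[
\wh Q\in\arg\min_{f\in\calF}\|\wh Y-f\|_N .
\]

\begin{theorem}\label{t:Q}
Let Assumptions \ref{a:mdp}--\ref{a:dens} hold with $\rho\le W$, and let $T>k$. For every $\epsilon>0$, conditionally on the design,
\[
\EE\|\wh Q-Q^\pi\|_N\le\inf_{f\in\calF}\|f-Q^\pi\|_N+KH^{2C}\sigma^{1-\epsilon},
\]
where $K$ depends only on $(C,W,\epsilon)$.
\end{theorem}

If we could observe $Q^\pi(X_{i,0})$ plus bounded noise, the standard bound for least squares would be the same, with $\sigma$ in place of $\sigma^{1-\epsilon}$. Theorem \ref{t:Q} thus extends the analogy with regression drawn by \citet{chenqi} from smoothness classes to all classes, including misspecified ones. The approximation error has leading constant one. For estimators based on single transitions, a multiplicative inflation of that error is in general unavoidable \citep{amortila}.

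For a $p$-smooth $Q^\pi$ in dimension $d$, a spline sieve gives $N^{-p/(2p+d)+o(1)}$. This loses a subpolynomial factor against the rate of \citet{chenqi}, and uses one design point per trajectory, but it needs neither coverage nor any completeness condition. The theorem is stated in the empirical norm. Passing to the population norm involves only the i.i.d.\ design, and is the same step as in regression \citep[Chapter 14]{wainwright}.

\subsection{Agnostic policy learning}

Assumption \ref{a:dens} does not involve the target policy, so one data set can serve many policies. Let $\Pi$ be a finite class of stationary policies, each satisfying Assumption \ref{a:data} with the same $\omega$. For $0<\alpha<1$, put
\[
\sigma^2=\frac{\log(2T|\Pi|/\alpha)}{N}.
\]
For each $\pi\in\Pi$, take $T'=1$ in \eqref{eq:is} and replace the average over $i$ by a median of means \citep{lugosi} with $\lceil8N\sigma^2\rceil$ blocks of equal size. Compute $\wh v^\pi$ from \eqref{eq:pade} and \eqref{eq:tune} with $w=\sqrt\omega$, and let $\wh\pi$ maximize $\wh v^\pi$.

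\begin{theorem}\label{t:policy}
Let Assumptions \ref{a:mdp}--\ref{a:dens} hold for every $\pi\in\Pi$, and suppose that $\sigma\le e^{-2}$ and $T>k$. For every $\epsilon>0$, with probability at least $1-\alpha$,
\[
\max_{\pi\in\Pi}v^\pi-v^{\wh\pi}\le2\max_{\pi\in\Pi}|\wh v^\pi-v^\pi|\le KH^{2C}\Big(\frac{\log(2T|\Pi|/\alpha)}{N}\Big)^{1/2-\epsilon},
\]
where $K$ depends only on $(C,\omega,\epsilon)$.
\end{theorem}

The class $\Pi$ need not contain an optimal policy or be closed under policy improvement. If an upper bound on $C$ is available, the explicit form \eqref{eq:noise} also gives simultaneous finite-sample confidence intervals for the values.

\section{Conclusion}\label{sec:concl}

A bounded transition density does more than make the Bellman equation well-posed. It makes the long-run behavior of a policy a stable function of its first few expected rewards. With a known behavior policy, this gives nearly parametric rates for OPE and policy search without function approximation, and it reduces $Q$-function estimation to least squares. For the value, we determined the minimax risk up to a factor $e^{o(\log n/\log\log n)}$, and the required trajectory length to first order.

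Several questions remain. The worst-case constants are large, and the exponent of the horizon in the sample complexity is located only between about $C$ and $4C$. Bounds that adapt to the spectrum of the transition operator would say more about practice. Our value estimator also ignores the states, so it may be useful to combine it with a fitted $Q$-function and gain efficiency when that fit is good.

\appendix

\section{Lower bounds}

\subsection{Proof of Theorem \ref{t:lower}}

\textbf{Step 1: A latent chain.} Fix $k\ge2$. Let $b=\lceil\log_2k\rceil$ and $\calU=\{-1,1\}^{b+1}$, so that $|\calU|\le4k$. Let $e_1,\dots,e_{k-1}$ be distinct nonconstant multilinear monomials in the first $b$ coordinates, and let $e_k$ be the last coordinate. Under the uniform law on $\calU$, these functions are orthonormal and have mean zero. For signs $\epsilon_1,\dots,\epsilon_{k-1}$, put
\[
\Sigma(u,u')=\sum_{j=1}^{k-1}\epsilon_je_j(u)e_{j+1}(u').
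\]
For random signs, Hoeffding's inequality and a union bound give
\[
\Pr\Big\{\max_{u,u'}|\Sigma(u,u')|>2\sqrt{k\log(8k)}\Big\}\le32k^2(8k)^{-2}<1 .
\]
Fix signs for which this event fails. Let $h=\rho/W$ and $h_0=(\rho-1)/W$. Both are bounded by one in absolute value, and
\begin{equation}\label{eq:mom}
\int h\,d\pi=\frac\omega W,\quad\int h_0\,d\pi=\frac{\omega-1}W,\quad\int h^2d\pi^b=\frac\omega{W^2},\quad\int h_0^2\,d\pi^b=\frac{\omega-1}{W^2}.
\end{equation}
For $0<\lambda\le\lambda_k:=(1-1/C)/\{3\sqrt{k\log(8k)}\}$, define a transition density with respect to the uniform law on $\calU$ by
\[
p_a(u,u')=1+\lambda\{h_0(a)e_1(u')+h(a)\Sigma(u,u')\}.
\]
It integrates to one in $u'$, and its values lie in $[1/C,2-1/C]\subset[1/C,C]$. The uniform law is stationary under $\pi^b$, because $\int h_0\,d\pi^b=0$ and $\Sigma$ has mean zero in $u$. Let $U_t$ be this chain, started from the uniform law. The two hypotheses are
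\[
R_t=\xi\,e_k(U_{t+1}),\qquad\xi\in\{-1,1\}.
\]

\textbf{Step 2: The values.} By orthonormality and \eqref{eq:mom}, for $1\le j<k$,
\[
\EE^\pi e_1(U_{t+1})=\lambda\frac{\omega-1}W,\qquad\EE^\pi e_{j+1}(U_{t+1})=\lambda\epsilon_j\frac\omega W\,\EE^\pi e_j(U_t).
\]
Also $\EE e_j(U_0)=0$. Hence $\EE^\pi R_t=0$ for $t<k-1$, and $\EE^\pi R_t=\xi\epsilon_1\cdots\epsilon_{k-1}\Delta$ for $t\ge k-1$, where
\[
\Delta=(\lambda/W)^k(\omega-1)\omega^{k-1}.
\]
The target ($v^\pi$ if $\gamma<1$, and $\eta^\pi$ if $\gamma=1$) therefore has opposite signs under the two hypotheses. Its absolute value is at least $\gamma^{k-1}\Delta$.

\textbf{Step 3: Information in the actions and rewards.} Consider one trajectory under $\pi^b$ and a fixed $\xi$. Let $\mathcal H_t=(A_0,R_0,\dots,A_{t-1},R_{t-1})$ and $\alpha_{t,j}=\EE[e_j(U_t)\mid\mathcal H_t]$ for $j<k$. Then $\alpha_{0,j}=0$. The action $A_t$ is independent of $(U_t,\mathcal H_t)$. Given $(\mathcal H_t,A_t)$, the density of $U_{t+1}$ is thus $1+\sum_{j\le k}b_{t,j}e_j$, with
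\begin{equation}\label{eq:pred}
b_{t,1}=\lambda h_0(A_t),\qquad b_{t,j+1}=\lambda\epsilon_jh(A_t)\alpha_{t,j}.
\end{equation}
The reward reveals $z_t=e_k(U_{t+1})$. For $j<k$, the product $e_je_k$ is orthogonal to $1,e_1,\dots,e_k$. Bayes' rule then gives
\begin{equation}\label{eq:filt}
\alpha_{t+1,j}=\frac{b_{t,j}}{1+z_tb_{t,k}} .
\end{equation}
Iterating \eqref{eq:pred} and \eqref{eq:filt} shows that $b_{t,k}=0$ for $t<k-1$. For $t\ge k-1$ it shows that
\[
|b_{t,k}|=\lambda^k|h_0(A_{t-k+1})|\prod_{j=t-k+2}^th(A_j)\prod_{j=t-k+1}^{t-1}(1+z_jb_{j,k})^{-1}.
\]
Since $\lambda\le1/4$, we have $(1-2\lambda^k)^{k-1}\ge1-2k\lambda^k\ge1/2$. By induction on $t$, the last product is at most $2$ and $|b_{t,k}|\le2\lambda^k$. The actions are i.i.d., so \eqref{eq:mom} gives
\[
\EE b_{t,k}^2\le\frac{4\lambda^{2k}(\omega-1)\omega^{k-1}}{W^{2k}}=\frac{4\Delta^2}{(\omega-1)\omega^{k-1}} .
\]

Let $\mathbb P_\xi$ be the law of all actions and rewards in the sample. Let $\mathbb P_0$ be the law with the same actions and with independent uniform signs as rewards. Under $\mathbb P_\xi$, the reward $R_t$ is a sign with conditional mean $\xi b_{t,k}$. Its conditional Kullback--Leibler divergence from a uniform sign is at most $b_{t,k}^2$. By the chain rule,
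\begin{equation}\label{eq:kl}
\mathrm{KL}(\mathbb P_\xi\,\|\,\mathbb P_0)\le\frac{4n\Delta^2}{(\omega-1)\omega^{k-1}},\qquad\text{and}\qquad\mathbb P_\xi=\mathbb P_0\ \text{ if }T\le k-1 .
\end{equation}

\textbf{Step 4: The observed states add no information.} Split $\calS$ into $M|\calU|$ cells of equal volume. Let $\varphi$ be a bijection from $\calU\times\{1,\dots,M\}$ to the cells, and let $u(s)\in\calU$ be the first label of the cell containing $s$. Define the transition density and the reward by
\[
q(s'\mid s,a)=p_a(u(s),u(s')),\qquad R_t=\xi\,e_k(u(S_{t+1})).
\]
This process belongs to $\calM(C)$, and $u(S_t)$ is the chain of Step 1. In particular, the target does not depend on $\varphi$.

The data can be generated as follows. Draw the latent trajectories with their actions and rewards. Draw independent uniform $J_{i,t}\in\{1,\dots,M\}$. Then draw $S_{i,t}$ uniformly from the cell $\varphi(U_{i,t},J_{i,t})$.

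Give $\varphi$ the uniform prior. The $J_{i,t}$ are all distinct with probability at least $1-N^2(T+1)^2/M$, and this event is independent of the latent trajectories. On this event the visited cells are a uniform sample without replacement, independent of the latent states, actions and rewards. So the two mixture laws of the full data are within total variation distance
\[
\TV(\mathbb P_1,\mathbb P_{-1})+N^2(T+1)^2/M .
\]
Le Cam's two-point inequality for these mixtures, with $M\to\infty$, gives
\begin{equation}\label{eq:lecam}
\mathfrak R_\gamma(N,T)\ge\gamma^{k-1}\Delta\,\{1-\TV(\mathbb P_1,\mathbb P_{-1})\}.
\end{equation}

\textbf{Step 5: Choice of parameters.} Let $\Delta_k$ be the value of $\Delta$ at $\lambda=\lambda_k$. Every $\Delta\in(0,\Delta_k]$ is attainable, and $\log\Delta_k=-(1/2+o(1))k\log k$.

For part (1), fix $0<\epsilon<1$ and take
\[
k=\lfloor(1-\epsilon)L_n\rfloor,\qquad\Delta^2=\frac{(\omega-1)\omega^{k-1}}{32n}.
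\]
Then $\log\Delta=-(1/2+o(1))\log n$, while $\log\Delta_k=-\{(1-\epsilon)/2+o(1)\}\log n$. So this $\Delta$ is attainable for large $n$. The divergence in \eqref{eq:kl} is at most $1/8$. By Pinsker's inequality and the triangle inequality, $\TV(\mathbb P_1,\mathbb P_{-1})\le1/2$. Thus \eqref{eq:lecam} gives
\[
\mathfrak R_\gamma(N,T)\ge\frac12\sqrt{\frac{\omega-1}{32n}}\;(\gamma\sqrt\omega)^{k-1}.
\]
Since $\epsilon$ is arbitrary, part (1) follows.

For part (2), take $k=T+1$ and $\Delta=\Delta_k$. Then $\mathbb P_1=\mathbb P_{-1}$, and \eqref{eq:lecam} gives $\mathfrak R_\gamma(N,T)\ge\gamma^T\Delta_{T+1}$ for every $N$. \qed

\subsection{Proof of Proposition \ref{p:horizon}}

Let $\calS=\{0,\dots,m\}$, $S_0=0$ and $\calA=\{0,1\}$. Action $0$ resets the state to $0$. Action $1$ moves $j$ to $\min(j+1,m)$ with probability $1-\gamma$, and otherwise leaves the state unchanged. The reward is $\xi\,1\{S_t=m\}$ with $\xi=\pm1$. The target policy always plays $1$, and the behavior policy is uniform. Then $\omega=2$, and $C=m+1$ with $\nu$ uniform.

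Under $\pi$, each advance takes an independent geometric time $g$ with $\EE\gamma^g=\gamma/(1+\gamma)\ge1/3$. So $\xi v^\pi\ge3^{-m}H$.

Under $\pi^b$, the chain leaves $0$ at any given time with probability at most $1-\gamma$. From each state $1\le j<m$, it advances before being reset with probability $(1-\gamma)/(2-\gamma)\le1-\gamma$. Hence some trajectory visits $m$ with probability at most $NTH^{-m}\le1/2$. Otherwise the data do not depend on $\xi$. Le Cam's inequality completes the proof. \qed

\section{Proof of Theorem \ref{t:value}}

\textbf{Step 1: The noise in $\wh m_t$.} Put $m_t=\EE^\pi R_t=L\calP^tr$, where $Lf=\iint f(s,a)\,\pi(da\mid s)F(ds)$. For one trajectory, let $Z_u=R_{u+t}\prod_{j=u}^{u+t}\rho(X_j)$. Iterated conditioning gives
\[
\EE Z_u^2\le\omega^{t+1},\qquad\EE[Z_u\mid\text{history up to }S_u]=\phi(S_u),
\]
where $\phi(s)=\EE^\pi[R_t\mid S_0=s]\in[-1,1]$. If $T'=1$, then $\wh m_t$ is unbiased with variance at most $\omega^{t+1}/N$. So Corollary \ref{c:noise} applies with $\kappa^2=\omega$.

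Under Assumption \ref{a:mix}, the sequence $Z_u$ is stationary with mean $m_t$. For $1\le l\le t$ we use $|\mathrm{Cov}(Z_0,Z_l)|\le\omega^{t+1}$. For $l=t+1+j$ with $j\ge0$, note that $Z_0$ is determined by the history up to $S_{t+1}$. The Markov property gives
\[
|\mathrm{Cov}(Z_0,Z_l)|=\big|\EE\big[Z_0\{P_b^j\phi(S_{t+1})-m_t\}\big]\big|\le2\,\omega^{(t+1)/2}\sqrt{\beta_j}.
\]
Here we used the Cauchy--Schwarz inequality, the bound $|P_b^j\phi(s)-m_t|\le2\TV\{P_b^j(s,\cdot),F\}$, and $\TV^2\le\TV$. Summing over $l$ and using $T-k>T/2$,
\[
\mathrm{Var}(\wh m_t)\le\frac{\omega^{t+1}(1+2k+4\bar\beta)}{N(T-k)}\le\frac{\kappa^2\omega^t}{n},\qquad\kappa^2=2\omega(1+2k+4\bar\beta).
\]

\textbf{Step 2: The discounted value.} In both cases $\kappa^2=O(k+1)$. Also $k\sim L_n$ and $\theta^2=o(L_n)$. Hence \eqref{eq:noise} gives \eqref{eq:sharp} and \eqref{eq:poly}.

\textbf{Step 3: The long-run average.} The mixing condition implies that $m_t\to\eta^\pi$. Since $\iint p(x,y)\,d^\pi(dx)\mu(dy)=1$ and $0\le p\le C$, formula \eqref{eq:trace} gives
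\[
|\tau_t-1|=\Big|\int\mu(dy)\int p(x,y)\{\calP^{t-1}(y,dx)-d^\pi(dx)\}\Big|\le Ce^{-(t-1)/t_0}.
\]
Let $D_1(z)=D(z)/(1-z)$. By \eqref{eq:det}, for $0\le z<1$,
\[
\log D_1(z)=z-\sum_{t\ge2}(\tau_t-1)z^t/t .
\]
The sum is bounded in absolute value by $C\sum_{j\ge1}e^{-j/t_0}/j\le C\log(1+t_0)$. Therefore $D(1)=0$, the function $D_1$ is entire, and $D_1(1)\ge(1+t_0)^{-C}$. The $j$th coefficient of $D_1$ is minus the sum of the coefficients of $D$ of order greater than $j$. Since $\theta\ge e/2$,
\[
\sn{D_1}{\theta}\le\frac{\sn{D}{\theta}}{\theta-1}\le3e^{4C\theta^2}.
\]

Let $G(z)=\sum_tm_tz^t$. The series $G_1=(1-z)G$ has coefficients $m_t-m_{t-1}$, and $D_1G_1=DG=B$, where $\sn{B}{\theta}\le e^{4C\theta^2}$. By Abel's theorem,
\[
B(1)/D_1(1)=\lim_{z\uparrow1}(1-z)G(z)=\eta^\pi .
\]
So Theorem \ref{t:stab} applies to $G_1$ with $\gamma=1$, $\Lambda=3e^{4C\theta^2}$ and $\delta=(1+t_0)^{-C}$. Differencing at most doubles $\kappa$. The proof of Corollary \ref{c:noise} and Step 2 now give part (2). \qed

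\section{Proofs of Theorems \ref{t:Q} and \ref{t:policy}}

\begin{proof}[Proof of Theorem \ref{t:Q}]
All expectations are conditional on the design. Let $Lf=(f(X_{i,0}))_{i\le N}$, so that $\|Lf\|_\calF\le\|f\|_N\le\|f\|_\infty$. The coordinates of $Y_t$ are independent and bounded by $W^t$, and $\EE Y_t=L\calP^tr=m_t$. Let $Y_t'$ be a conditionally independent copy of $Y_t$. By Jensen's inequality and symmetry,
\[
\EE\|Y_t-m_t\|_\calF^2\le\EE\big\|\big(\varepsilon_i(Y_{t,i}-Y'_{t,i})\big)_{i\le N}\big\|_\calF^2\le4W^{2t}\,\EE\|\varepsilon\|_\calF^2\le4W^{2t}\sigma^2 .
\]
The middle step holds because $a\mapsto\EE_\varepsilon\|(\varepsilon_ia_i)_i\|_\calF^2$ is convex, and so is maximized over $[-2W^t,2W^t]^N$ at a vertex. Put $\Omega=\|\wh Y-Q^\pi\|_\calF$. Corollary \ref{c:noise} with $\kappa=2$ gives $\EE\,\Omega\le KH^{2C}\sigma^{1-\epsilon}$.

Fix $f\in\calF$, and write $x=\|\wh Q-Q^\pi\|_N$ and $y=\|f-Q^\pi\|_N$. Expanding $\|\wh Y-\wh Q\|_N^2\le\|\wh Y-f\|_N^2$ and using \eqref{eq:crit},
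\[
x^2-y^2\le2\langle\wh Q-f,\wh Y-Q^\pi\rangle_N\le2\Omega\,\{(x+y)\vee\sigma\}.
\]
If $x+y\ge\sigma$, then $x\le y+2\Omega$. Otherwise $x\le\sigma$. In both cases $x\le y+2\Omega+\sigma$. Take expectations, and then the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:policy}]
Fix $\pi$ and $t\le k$. The summands have mean $m_t$ and variance at most $\omega^{t+1}$. Let $b=\lceil8N\sigma^2\rceil$. Since $\log2\le N\sigma^2\le e^{-4}N$, we have $b\le10N\sigma^2\le N$. Each block has $\lfloor N/b\rfloor\ge N/(2b)$ terms.

By Chebyshev's inequality, a block mean differs from $m_t$ by more than $2\omega^{(t+1)/2}\sqrt{2b/N}$ with probability at most $1/4$. This threshold is at most $9\omega^{(t+1)/2}\sigma$. By Hoeffding's inequality, the median differs from $m_t$ by more than the threshold with probability at most $e^{-b/8}\le\alpha/(2T|\Pi|)$.

Take a union bound over $\pi\in\Pi$ and $t\le k<T$. Then apply the last statement of Corollary \ref{c:noise} to each policy, with $\kappa=9\sqrt\omega$. The first inequality of the theorem follows from the definition of $\wh\pi$.
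\end{proof}

\section{Technical Lemma}

The following is the inequality of \citet{carleman}, stated for coefficients. We include its short proof.

\begin{lemma}\label{l:carleman}
Let $P$ be an operator on a separable Hilbert space with $\|P\|_{\rm HS}^2\le C$. Define the formal series
\[
D(z)=\exp\Big(-\sum_{t\ge2}\tr(P^t)z^t/t\Big),\qquad\Gamma(z)=D(z)\sum_{t\ge0}z^tP^t .
\]
For all $s>0$ and $j\ge0$, their $j$th coefficients satisfy
\[
|D_j|\le e^{Cs^2/2}s^{-j},\qquad\|\Gamma_j\|_{\rm op}\le e^{(1+Cs^2)/2}s^{-j}.
\]
\end{lemma}

\begin{proof}
First let $P$ be an $m\times m$ matrix. Then $D(z)=e^{z\tr P}\det(I-zP)$ and $\Gamma(z)=e^{z\tr P}\operatorname{adj}(I-zP)$. For complex $z$, let $s_1\ge\dots\ge s_m$ be the singular values of $I-zP$. They satisfy
\[
\sum_{i\le m}(s_i^2-1)=|z|^2\|P\|_{\rm HS}^2-2\operatorname{Re}(z\tr P).
\]
Since $x\le e^{x-1}$,
\begin{align*}
|\det(I-zP)|^2&=\prod_{i\le m}s_i^2\le\exp\Big(\sum_{i\le m}(s_i^2-1)\Big),\\
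\|\operatorname{adj}(I-zP)\|_{\rm op}^2&=\prod_{i<m}s_i^2\le\exp\Big(1+\sum_{i\le m}(s_i^2-1)\Big).
\end{align*}
Hence $|D(z)|\le e^{C|z|^2/2}$ and $\|\Gamma(z)\|_{\rm op}\le e^{(1+C|z|^2)/2}$. Cauchy's estimates on the circle $|z|=s$ give the claim.

In general, let $P_m$ be the compression of $P$ to the span of the first $m$ vectors of an orthonormal basis, extended by zero. Then $\|P_m\|_{\rm HS}\le\|P\|_{\rm HS}$, and $P_m\to P$ in Hilbert--Schmidt norm. The bounds hold for $P_m$, because on the orthogonal complement of that span its series $\Gamma$ is $D$ times the identity. Each coefficient is a polynomial in the operator and in finitely many traces of its powers of order at least two. These are continuous in the Hilbert--Schmidt norm, so the bounds pass to the limit.
\end{proof}

\end{document}
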